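\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Coarse geometry of countable Stone spaces:\\ A short proof of the classification of their homeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Domat, Hoganson and Lyman showed that the homeomorphism group of a countable Stone space is coarsely equivalent to a point, to the infinite Hamming cube, or to the leaves of a one-ended tree, with a quasi-isometry in the first two cases. We give a short proof that uses only the Mazurkiewicz--Sierpi\'nski classification of the spaces themselves. A single finiteness argument, in which all partitions near a given one are compared with a fixed auxiliary partition, handles both successor and limit ranks. The size of the Hamming alphabet is shown to be irrelevant by erasing the last nonzero letter of a sequence.
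\end{abstract}

\section{Introduction}

For a countable ordinal $\alpha$ and an integer $n\ge1$, let $X_{\alpha,n}$ be the countable Stone space whose $\alpha$th Cantor--Bendixson derivative has exactly $n$ points. With the compact-open topology, $\Homeo(X_{\alpha,n})$ has a canonical coarse structure in the sense of Rosendal~\cite{Rosendal}. This paper gives a new proof of the following theorem of Domat, Hoganson and Lyman~\cite[Theorem A]{DHL}.

\begin{thmA}
Let $\alpha>0$ and $G=\Homeo(X_{\alpha,n})$.
\begin{enumerate}
\item For $n=1$, the group $G$ is coarsely bounded, and so is quasi-isometric to a point.
\item For $n>1$ and $\alpha$ a successor, $G$ is quasi-isometric to the countably infinite Hamming cube.
\item For $n>1$ and $\alpha$ a limit, $G$ is coarsely equivalent to the set of leaves of the regular one-ended tree of countably infinite valence.
\end{enumerate}
No two of these three models are coarsely equivalent.
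\end{thmA}

The \emph{Hamming cube} $H_2$ is the set of finitely supported binary sequences, where distance counts the coordinates in which two sequences differ. In the tree $T$ of the third statement, each vertex has a height $k\in\omega$. Its neighbors are one parent of height $k+1$ and, if $k>0$, countably infinitely many children of height $k-1$. The leaves carry the metric induced from $T$.

The group $G$ acts on the \emph{dividing partitions} of $X_{\alpha,n}$, which are the partitions into $n$ clopen pieces each containing one point of rank $\alpha$. The second and third statements both come from the following proposition.

\begin{propB}
Fix a dividing partition $p$ and an ordinal $\beta<\alpha$. Let $B_\beta$ be the set of $g\in G$ such that $g\cdot p$ and $p$ disagree on at most one point of rank at least $\beta$. Then $B_\beta$ is coarsely bounded in $G$.
\end{propB}

When $\alpha=\beta+1$, the set $B_\beta$ is the unit ball of a Hamming pseudometric on $G$. When $\alpha$ is a limit, every ball of a natural ultrametric lies in some $B_\beta$.

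\subsection{A guiding example}

Consider $X_{1,2}=\Z\cup\{\pm\infty\}$, and let $p$ have pieces $P_-=[-\infty,0]$ and $P_+=[1,\infty]$. Form a second partition $r$, with pieces $R_\pm$, by moving each of $-1,0,1,2$ to the opposite piece. If $q$ disagrees with $p$ on at most one integer, then the sizes of the four sets $Q_\pm\cap R_\pm$ form a table
\[
\begin{pmatrix}\infty&a\\ b&\infty\end{pmatrix},\qquad a,b\in\{1,2,3\}.
\]
Two partitions with the same table differ by an element of $\Stab(r)$. Hence $B_0$ lies in finitely many double cosets $\Stab(r)\,f\,\Stab(p)$, and it is coarsely bounded as soon as the two stabilizers are.

In general the table counts points of rank $\beta$, and $q$ may also disagree with $p$ on an uncontrolled set of lower rank. This does no harm. No entry of the table is zero, so the table still determines the homeomorphism type of each intersection.

\subsection{History and comparison}

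The proof in~\cite{DHL} builds on work of Branman, Domat, Hoganson and Lyman~\cite{BDHL}, which introduces dividing partitions, proves that their stabilizers are coarsely bounded, and constructs Cayley--Abels--Rosendal graphs from shift maps. For successor ordinals, \cite{DHL} builds paths of shifts, reduces to $\alpha=1$ using a theorem of Rosendal on quotients, and compares Hamming graphs by a back-and-forth construction. For limit ordinals it uses subgroups generated by shifts, Bass--Serre theory, and lemmas of Kopreski--Shaji~\cite{KS}.

Here Proposition B replaces the shift maps, the graph construction and the reduction to $\alpha=1$. An explicit bijection replaces the back-and-forth construction, and the tree is read off directly from the partitions. Nothing from \cite{BDHL} or \cite{DHL} is assumed.

Several ideas are borrowed. The Hamming and tree models, the description of partitions as functions, and the absorption of sets of low rank into a set of rank $\beta$ come from \cite{BDHL,DHL}. So does the use of infinite direct sums in Section~\ref{ssec:alphabet}, which is a form of Pe\l czy\'nski's decomposition method~\cite{Pel}; in \cite[Section 4.2]{DHL} that argument is credited to a suggestion of Rosendal and to output of a language model. Lemma~\ref{lem:one} is known \cite[Corollary 2.9]{Vlamis}, \cite[Corollary 14]{BDHL}. Our proof of it is a version of the displacement argument of Mann--Rafi~\cite[Proposition 3.1]{MR}, and similar factorizations are classical for symmetric groups~\cite{Galvin}. Covering a set by finitely many double cosets is familiar from Roelcke precompactness~\cite{Zielinski}. The leaves of $T$ form the Baire macro-space of Banakh--Zarichnyi~\cite{BZ}, who also pass between ultrametric spaces and trees as we do below.

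\subsection{Organization and outline}

Section~\ref{sec:background} sets up notation. Section~\ref{sec:bounded} proves the first statement of Theorem A and then Proposition B. Sections~\ref{sec:successor} and~\ref{sec:limit} deduce the second and third statements, and the latter ends by distinguishing the three models.

\section{Background}\label{sec:background}

\subsection{Coarse geometry}

We follow~\cite{Rosendal}, but need only definitions. Let $G$ be a topological group, and let $\rho$ range over its continuous left-invariant pseudometrics. A subset of $G$ is \emph{coarsely bounded}, or CB, if it is bounded for every $\rho$. By the triangle inequality, finite unions and finite products of CB sets are CB. Pulling back pseudometrics shows that continuous homomorphisms carry CB sets to CB sets.

The coarse structure of $G$ consists of the subsets of $G\times G$ on which every $\rho$ is bounded. Since $\rho(g,h)=\rho(1,g^{-1}h)$, any continuous left-invariant pseudometric $d$ with CB balls induces this coarse structure. Such a $d$ is \emph{maximal} if each $\rho$ satisfies $\rho\le Cd+C$ for some constant $C$. The \emph{quasi-isometry type} of $G$ is that of any maximal pseudometric.

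\subsection{Countable Stone spaces}

A countable Stone space is a countable compact Hausdorff space $Y$. Its derivatives $Y^{(\beta)}$ are obtained from $Y^{(0)}=Y$ by deleting isolated points at successor stages and intersecting at limit stages. The points of \emph{rank} $\beta$ are the isolated points of $Y^{(\beta)}$.

\begin{thm}[Mazurkiewicz--Sierpi\'nski~\cite{MS}]
For a nonempty countable Stone space $Y$ there is a unique countable ordinal $\beta$ such that $Y^{(\beta)}$ is finite and nonempty. The pair $(\beta,|Y^{(\beta)}|)$ determines $Y$ up to homeomorphism.
\end{thm}

From now on $X=X_{\alpha,n}$ with $\alpha>0$, and $G=\Homeo(X)$. Let $M=X^{(\alpha)}$ be the set of the $n$ \emph{maximal points}. Since $U^{(\beta)}=U\cap X^{(\beta)}$ for open $U$, the theorem gives
\begin{equation}\label{eq:type}
U\subset X\text{ clopen and }0<|U\cap X^{(\beta)}|=m<\infty\quad\Longrightarrow\quad U\cong X_{\beta,m}.\tag{$*$}
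\end{equation}

We also use some elementary topology. The clopen subsets of $X$ form a countable basis. Each $X^{(\beta)}$ is $G$-invariant and its isolated points are dense in it, so for $\beta<\alpha$ every neighborhood of a maximal point contains infinitely many points of rank $\beta$. The subgroups preserving each piece of a finite clopen partition form a basis of open identity neighborhoods in $G$.

\subsection{Dividing partitions}\label{ssec:partitions}

\begin{DEF}
A \emph{dividing partition} is a continuous map $p\colon X\to M$ that is the identity on $M$. Its \emph{pieces} are the clopen sets $P_z=p^{-1}(z)$ for $z\in M$, and we write $Q_z$ and $R_z$ for the pieces of $q$ and $r$. The countable set of all dividing partitions is denoted $\Omega$.
\end{DEF}

The group $G$ acts on $\Omega$ by $g\cdot p=gpg^{-1}$, with open stabilizers. By~\eqref{eq:type} every piece is homeomorphic to $X_{\alpha,1}$. Gluing homeomorphisms $P_z\to Q_z$ therefore shows that the action is transitive. The set
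\[
\Delta(q,q')=\{x\in X: q(x)\ne q'(x)\}
\]
is clopen, misses $M$, and satisfies $\Delta(g\cdot q,g\cdot q')=g\Delta(q,q')$.

Fix a basepoint $p\in\Omega$. Any $G$-invariant pseudometric $d$ on $\Omega$ gives a left-invariant pseudometric
\[
d_G(g,h)=d(g\cdot p,h\cdot p)
\]
on $G$, which is continuous because $\Stab(p)$ is open. The orbit map $(G,d_G)\to(\Omega,d)$ is onto and preserves distances.

\begin{lem}\label{lem:move}
Let $q\in\Omega$, let $E$ be a finite set of points of rank $\beta<\alpha$, and let $c\colon E\to M$ be any function. Some $r\in\Omega$ agrees with $c$ on $E$ and with $q$ on $X^{(\beta)}\setminus E$.
\end{lem}

\begin{proof}
Choose disjoint clopen sets $U_x$, for $x\in E$, with $U_x\cap X^{(\beta)}=\{x\}$. Put $r=c(x)$ on $U_x$ and $r=q$ elsewhere.
\end{proof}

\section{Coarsely bounded sets}\label{sec:bounded}

We begin with the first statement of Theorem A.

\begin{lem}\label{lem:one}
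If $n=1$, then $G$ is coarsely bounded.
\end{lem}

\begin{proof}
Let $z$ be the maximal point and let $\rho$ be a continuous left-invariant pseudometric on $G$. By continuity, there is a clopen neighborhood $U$ of $z$ such that $\rho$ is bounded on the subgroup $V$ fixing $K=X\setminus U$ pointwise.

Call a clopen subset of $U\setminus\{z\}$ a \emph{copy} if it is homeomorphic to $K$. By~\eqref{eq:type}, every clopen neighborhood of $z$ is homeomorphic to $X$, necessarily by a map fixing $z$. This has two consequences. First, every clopen neighborhood of $z$ in $U$ contains a copy. Second, every homeomorphism $L_1\to L_2$ between copies extends to an element of $V$, because $U\setminus L_1\cong U\setminus L_2$.

Fix a copy $L$ and an involution $f\in G$ exchanging $K$ and $L$. The pointwise stabilizer of $L$ is then $fVf$. Given $g\in G$, choose a copy inside $U\cap g^{-1}U$ and an element $u\in V$ carrying $L$ onto it. Then $guL$ is also a copy, so some $v\in V$ agrees with $gu$ on $L$. Thus $v^{-1}gu\in fVf$. We have shown that $G=VfVfV$, so $\rho$ is bounded on $G$.
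\end{proof}

\begin{cor}\label{cor:stab}
For any $n$ and any $q\in\Omega$, the subgroup $\Stab(q)$ is CB in $G$.
\end{cor}

\begin{proof}
The elements preserving each piece $Q_z$ form a finite-index subgroup of $\Stab(q)$. This subgroup is the product of the $n$ continuously embedded groups $\Homeo(Q_z)$, each of which is CB by Lemma~\ref{lem:one}.
\end{proof}

In the notation above, $B_\beta=\{g\in G:|\Delta(p,g\cdot p)\cap X^{(\beta)}|\le1\}$.

\begin{proof}[Proof of Proposition B]
Choose $2(n-1)$ points of rank $\beta$ in each piece $P_y$, and use Lemma~\ref{lem:move} to move two of them into each of the other pieces. This gives $r\in\Omega$ with
\[
|P_y\cap R_z\cap X^{(\beta)}|=2\qquad\text{whenever }y\ne z.
\]
Let $q=g\cdot p$ with $g\in B_\beta$. For $y\neq z$, the clopen set $Q_y\cap R_z$ meets $X^{(\beta)}$ in one, two or three points. By~\eqref{eq:type} it is homeomorphic to $X_{\beta,1}$, $X_{\beta,2}$ or $X_{\beta,3}$. Also $Q_z\cap R_z\cong X_{\alpha,1}$. So the table of homeomorphism types of the $n^2$ sets $Q_y\cap R_z$ takes only finitely many values as $g$ ranges over $B_\beta$.

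If $q$ and $q'$ have the same table, glue homeomorphisms $Q_y\cap R_z\to Q'_y\cap R_z$ to obtain $h\in G$. It preserves each $R_z$, so it fixes $M$ pointwise and lies in $\Stab(r)$. It carries each $Q_y$ to $Q'_y$, so $h\cdot q=q'$. Therefore, if $F\subset B_\beta$ is a finite set realizing every table that occurs, then
\[
B_\beta\subset\Stab(r)\,F\,\Stab(p).
\]
The right side is CB by Corollary~\ref{cor:stab}.
\end{proof}

\section{The successor ordinal case}\label{sec:successor}

Throughout this section $\alpha=\beta+1$ and $n>1$. Let $H_n$ be the set of finitely supported sequences in $\{0,\dots,n-1\}$ with the Hamming distance.

\subsection{The Hamming model}

\begin{prop}\label{prop:model}
The group $G$ is quasi-isometric to $H_n$.
\end{prop}

\begin{proof}
For $q,q'\in\Omega$, the compact set $\Delta(q,q')\cap X^{(\beta)}$ misses $M=X^{(\beta+1)}$. It thus consists of isolated points of $X^{(\beta)}$ and is finite. Its cardinality $d(q,q')$ is a $G$-invariant pseudometric on $\Omega$.

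Identify both $M$ and the alphabet with $\Z/n\Z$, and list the points of rank $\beta$ as $x_0,x_1,\dots$. The map
\[
\Phi\colon(G,d_G)\to H_n,\qquad\Phi(g)=\big((g\cdot p)(x_i)-p(x_i)\big)_{i\in\omega},
\]
preserves distances. It is onto by Lemma~\ref{lem:move} and transitivity.

It remains to see that $d_G$ is maximal. Its closed unit ball is $B_\beta$. If $d_G(1,g)=k\ge1$, join $\Phi(1)$ to $\Phi(g)$ by changing $k$ coordinates one at a time, and choose preimages $1=g_0,g_1,\dots,g_k=g$. Each $g_{i-1}^{-1}g_i$ lies in $B_\beta$. Hence every $g\in G$ is a product of at most $d_G(1,g)+1$ elements of $B_\beta$. For any continuous left-invariant pseudometric $\rho$, the number $C=\sup_{b\in B_\beta}\rho(1,b)$ is finite by Proposition B, and $\rho\le Cd_G+C$.
\end{proof}

The proof also shows that $B_\beta$ is an open CB generating set whose word metric differs from $d_G$ by at most $1$.

\subsection{Changing the alphabet}\label{ssec:alphabet}

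For a pointed metric space $A$, let $\Sigma A$ be the space of sequences in $A$ that eventually equal the basepoint. We give $\Sigma A$ and all products the $\ell^1$ metric. In this subsection $\cong$ denotes a pointed isometry and $\approx$ a pointed bi-Lipschitz bijection. Reindexing coordinates gives
\[
\Sigma\Sigma A\cong\Sigma A\qquad\text{and}\qquad\Sigma(A\times B)\cong\Sigma A\times\Sigma B,
\]
and working coordinatewise shows that $A\approx B$ implies $\Sigma A\approx\Sigma B$.

For $m\le\omega$, let $K_m=\{i:i<m\}$, with basepoint $0$ and all nonzero distances equal to $1$. Then $H_n=\Sigma K_n$, and we put $H_\omega=\Sigma K_\omega$.

\begin{prop}\label{prop:alphabet}
For every integer $n\ge2$, we have $H_n\approx H_\omega$.
\end{prop}

\begin{proof}
Let $e\colon H_n\to H_n$ replace the last nonzero entry of a sequence by $0$, with $e(\mathbf 0)=\mathbf 0$. Every fiber of $e$ is countably infinite, since a nonzero entry can be inserted anywhere beyond the support of a sequence. Number each fiber bijectively by $\omega$, giving $\mathbf 0$ the number $0$, and let $\nu(x)$ be the number of $x$. Then
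\[
x\mapsto(\nu(x),e(x))
\]
is a pointed bijection $H_n\to K_\omega\times H_n$. It changes distances by at most $3$, because $e$ moves points by at most $1$ and $K_\omega$ has diameter $1$. Nonzero distances on both sides are at least $1$, so the bijection is $4$-bi-Lipschitz.

We also have $K_\omega\times K_n\approx K_\omega$, as both spaces are countably infinite with nonzero distances in $\{1,2\}$. Using $\Sigma H_n\cong H_n=\Sigma K_n$ twice, we conclude that
\[
H_n\cong\Sigma H_n\approx\Sigma(K_\omega\times H_n)\cong\Sigma K_\omega\times\Sigma K_n\cong\Sigma(K_\omega\times K_n)\approx\Sigma K_\omega=H_\omega.\qedhere
\]
\end{proof}

Thus $H_n\approx H_\omega\approx H_2$. With Proposition~\ref{prop:model}, this proves the second statement of Theorem A.

\section{The limit ordinal case}\label{sec:limit}

Now let $\alpha$ be a limit ordinal and $n>1$. Choose ordinals $0=\beta_0<\beta_1<\cdots$ with supremum $\alpha$.

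\subsection{The tree model}

\begin{prop}
The group $G$ is coarsely equivalent to the set of leaves of $T$.
\end{prop}

\begin{proof}
Write $q\sim_k q'$ when $q$ and $q'$ agree on $X^{(\beta_k)}$. These are $G$-invariant equivalence relations on $\Omega$ that grow with $k$, and $\sim_0$ is equality. The compact set $\Delta(q,q')$ misses $M=\bigcap_kX^{(\beta_k)}$, so it misses some $X^{(\beta_k)}$. Hence
\[
d(q,q')=\min\{k:q\sim_kq'\}
\]
is a $G$-invariant ultrametric on $\Omega$. The closed $d_G$-ball of radius $k$ about $1$ lies in $B_{\beta_k}$, so it is CB by Proposition B. Therefore $G$ is coarsely equivalent to $(\Omega,d)$.

Form a graph whose vertices of height $k$ are the $\sim_k$-classes, each joined to the $\sim_{k+1}$-class containing it. It is connected because $d$ is finite. It has no cycles because each vertex has only one upward edge. Its vertices of height $0$ are the elements of $\Omega$, and the graph distance between them is $2d$.

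We check that this tree is $T$. Given $q\in\Omega$ and a point $x$ of rank $\beta_k$, Lemma~\ref{lem:move} provides $q_x\in\Omega$ with $\Delta(q,q_x)\cap X^{(\beta_k)}=\{x\}$. As $x$ varies, the $q_x$ represent infinitely many $\sim_k$-classes, all inside the $\sim_{k+1}$-class of $q$. Since $\Omega$ is countable, every vertex of positive height has countably infinitely many children.

This property determines the tree up to isomorphism. Indeed, number the children of each vertex by $\omega$, using $0$ along the upward ray from one fixed leaf. Reading the numbers upward identifies the vertices of height $k$ with the finitely supported sequences $(a_k,a_{k+1},\dots)$ in $\omega$, and the parent map with deletion of the first entry.
\end{proof}

This is the third statement of Theorem A.

\subsection{Separating the three classes}

Both $H_2$ and the set of leaves of $T$ are unbounded, so neither is coarsely equivalent to a point. A coarse equivalence from $H_2$ to the leaves would send adjacent sequences to points at distance at most some constant $C$. Since $H_2$ is a connected graph and the leaves form an ultrametric space, the whole image would have diameter at most $C$. The leaves would then be bounded, a contradiction. This completes the proof of Theorem A.\qed

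\end{document}
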